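\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newcommand{\A}{{\mathbf{A}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\V}{{\mathbf{V}}}
\newcommand{\W}{{\mathbf{W}}}
\newcommand{\X}{{\mathbf{X}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:\ }}{\mbox{\,$\blacksquare$}\par\medskip}
\allowdisplaybreaks

\title{A Short Proof of the Capacity of Private Information Retrieval from Uncoded Storage Constrained Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private information retrieval (PIR), a user downloads one of $K$ messages from $N$ databases, and no single database may learn which one. Suppose that each database stores a fraction $\mu\in[1/N,1]$ of the message bits, without coding. Attia, Kumar and Tandon proved that the optimal download cost, as a function of $\mu$, is the lower convex hull of the points $\left(\frac{t}{N},\,1+\frac1t+\cdots+\frac{1}{t^{K-1}}\right)$, $t=1,\ldots,N$. We give a short, self-contained proof of this theorem for all $(N,K,\mu)$. The new part is the converse. We sort the message bits by the number of databases that store them, and apply the chain rule in this one order. This shows directly that a bit of the $k$th message which is stored $r$ times contributes $1/r^{k-1}$ to a lower bound on the download. The converse then follows from Jensen's inequality. The averaging over orders and subsets of the databases, the nested harmonic sums and the linear program of the original proof are not needed.
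\end{abstract}

\section{Introduction}
\label{sec:intro}

The PIR problem, introduced by Chor et al.\ in \cite{Chor}, asks how a user can read a message from $N$ non-colluding databases while hiding its index from each of them. For long messages, the natural cost is the number of bits downloaded per desired bit. When every database holds all $K$ messages, Sun and Jafar showed in \cite{SJ} that the optimal cost is $1+\frac1N+\cdots+\frac{1}{N^{K-1}}$. In \cite{AKT}, Attia, Kumar and Tandon determined the optimal cost when each database holds only a fraction $\mu$ of the message bits. Their result is the subject of this paper.

The achievability part of that result has since been simplified. Woolsey, Chen and Ji showed in \cite{WCJ} that a cyclic placement with $N$ pieces per message is enough. Tian, Sun and Chen gave in \cite{TSC} a very simple optimal code for replicated databases, which can be run on each piece. Zhu et al.\ studied in \cite{ZYTM} how few packets an optimal scheme needs.

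The converse is the harder part, and we know of no earlier proof that avoids the route of \cite{AKT}. That route has three stages. First, a mutual information is expanded database by database, and averaged over all orders of the databases and over subsets of the messages. This gives a recursion in two parameters, which unrolls into nested harmonic sums of depth up to $K-1$. Second, the sums are evaluated for uncoded storage, using binomial identities and two more recursions. Third, a linear program is solved by eliminating variables. The converse for databases of unequal sizes, by Banawan et al.\ in \cite{BAWU}, imports the first two stages from \cite{AKT}. Bounds for coded storage were studied in \cite{Tian,GZT}.

\textbf{Summary of Contributions--} We prove the capacity theorem \cite[Theorem~2]{AKT} in full. The converse covers every uncoded placement, symmetric or not, and every retrieval scheme, linear or not, and it allows $o(L)$ uncertainty in decoding a message of $L$ bits. It uses only elementary properties of entropy.

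The idea is to expand over the \emph{message bits}, rather than over the databases. For replicated storage, each step of the induction in \cite{SJ} loses a factor $N$, because all $N$ answers may carry the same information. A bit that is stored $r$ times can affect only $r$ answers, so for that bit the loss should be only a factor $r$. The difficulty is to run one induction in which different bits lose different factors. Sorting the bits by $r$ makes this possible.

The ingredients have the following origins. The pattern of decoding a message, conditioning on it, and changing the desired index by privacy is from \cite{SJ}. Expanding in a fixed order and counting the terms that involve each variable is the method of the chain rule proof of Shearer's lemma \cite{Rad}; see \cite{GLSS} for a related use of that lemma on functions of independent variables. Sorting weights and summing by parts is the argument behind the greedy algorithm for polymatroids \cite{Edmonds}. Our contribution is to combine these into the proof in Section~\ref{sec:LB}. We claim no novelty for the scheme in Section~\ref{sec:achiev}, which is assembled from \cite{AKT,WCJ,TSC} and is included to make the proof complete.

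\subsection{Notation}
We write $[a:b]=\{a,\ldots,b\}$, which is empty if $b<a$. Bold capitals denote tuples of random variables, and a subscript selects components, as in $\W_{[1:k]}=(W_1,\ldots,W_k)$. The indicator of a condition is $\mathbf{1}\{\cdot\}$, the integers modulo $t$ are $\mathbb{Z}_t$, and $\oplus$ is addition modulo $2$.

\section{Storage Constrained PIR: Problem Statement}
\label{sec:problem}

We use the model of \cite{AKT}. There are $K$ messages $W_1,\ldots,W_K$ of $L$ bits each, and all $M=KL$ bits are independent and uniform. Database DB$_n$, $n\in[1:N]$, stores a function $Z_n$ of the messages, where
\begin{align}
\label{eq:storage}
H(Z_n)\leq \mu KL,\qquad \mu\in[1/N,1].
\end{align}
To retrieve $W_\theta$, the user sends a query $Q_n^{[\theta]}$ to DB$_n$ and receives an answer $A_n^{[\theta]}$. We write $V_n^{[\theta]}=(Q_n^{[\theta]},A_n^{[\theta]})$ for this exchange, and $\Q^{[\theta]},\A^{[\theta]},\V^{[\theta]}$ for the tuples over all $N$ databases. A PIR scheme must satisfy the following for all $n$ and $\theta$.
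\begin{itemize}
\item \textbf{Queries:} $\Q^{[\theta]}$ is independent of the messages.
\item \textbf{Answers:} $A_n^{[\theta]}$ is a function of $(Q_n^{[\theta]},Z_n)$.
\item \textbf{Correctness:} $H(W_\theta|\V^{[\theta]})\leq\delta$, where $\delta=o(L)$.
\item \textbf{Privacy:} the joint distribution of $(V_n^{[\theta]},W_1,\ldots,W_K)$ does not depend on $\theta$.
\end{itemize}
Let $D$ be the total number of downloaded bits. The converse uses only that
\begin{align}
\label{eq:download}
D\geq\sum_{n=1}^N H(A_n^{[\theta]}|Q_n^{[\theta]}).
\end{align}
This also holds if the length of an answer depends on the query and $D$ is the expected download. The optimal download cost $D^*(\mu)$ is the infimum of the values of $D/L$ achievable as $L\to\infty$, and the capacity is $1/D^*(\mu)$.

\subsection{Uncoded Storage and Replication Numbers}

Storage is \emph{uncoded} if each $Z_n$ is a fixed subset of the message bits, with every bit stored at least once. We assume this from now on. List all the message bits as $\X=(X_1,\ldots,X_M)$, and let $\mathcal{I}_k\subseteq[1:M]$ be the set of positions of the bits of $W_k$. The \emph{replication number} $r_i\in[1:N]$ is the number of databases that store $X_i$. Counting the stored bits in two ways, we get from \eqref{eq:storage} that
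\begin{align}
\label{eq:average}
\frac1M\sum_{i=1}^M r_i=\frac1M\sum_{n=1}^N H(Z_n)\leq\mu N.
\end{align}
We are free to choose the order of the list, and we choose it so that
\begin{align}
\label{eq:sorted}
r_1\geq r_2\geq\cdots\geq r_M.
\end{align}
Bits of different messages may be interleaved in this order.

\section{Main Result and Discussions}
\label{sec:main}

We begin with a lower bound for a fixed placement.

\begin{theorem}
\label{thm:bound}
For every uncoded placement, every PIR scheme satisfies
\begin{align}
\label{eq:bound}
D\ \geq\ \sum_{k=1}^K\sum_{i\in\mathcal{I}_k}\frac{1}{r_i^{k-1}}-K\delta.
\end{align}
\end{theorem}

\begin{remark}\normalfont
If all $r_i=N$, the double sum equals $L(1+\frac1N+\cdots+\frac1{N^{K-1}})$, which is the bound of \cite{SJ}. Theorem~\ref{thm:bound} says that $N$ may be replaced, separately for each bit, by the number of copies of that bit.
\end{remark}

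To state the capacity theorem, define
\begin{align}
\tilde{D}(t)\triangleq 1+\frac1t+\cdots+\frac1{t^{K-1}},
\end{align}
and let $\varphi$ be the function on $[1,N]$ that equals $\tilde D$ at the integers and is linear between consecutive integers. Each term of $\tilde D$ is convex and non-increasing for real $t\geq 1$, so the slopes of $\varphi$ are non-decreasing and non-positive. Hence $\varphi$ is convex and non-increasing, and the graph of $\mu\mapsto\varphi(\mu N)$ is the lower convex hull of the points $(t/N,\tilde D(t))$, $t\in[1:N]$.

\begin{theorem}[Attia, Kumar and Tandon]
\label{thm:capacity}
For PIR of one of $K$ messages from $N$ databases with uncoded storage, and for every $\mu\in[1/N,1]$,
\begin{align}
D^*(\mu)=\varphi(\mu N).
\end{align}
\end{theorem}

\begin{remark}\normalfont
In \cite{AKT}, the constraint \eqref{eq:storage} is written as an equality. The converse covers that case. For rational $\mu$, the scheme below fills every database exactly, and attains $\varphi(\mu N)$ with zero error and answers of fixed length. An irrational $\mu$ can be met by whole bits only in the limit.
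\end{remark}

We prove Theorem~\ref{thm:bound} in Section~\ref{sec:LB}, and the two halves of Theorem~\ref{thm:capacity} in Sections~\ref{sec:converse} and~\ref{sec:achiev}. The running example of \cite{AKT} shows how the first theorem leads to the second.

\begin{example}\normalfont
Let $N=K=3$. Theorem~\ref{thm:bound} charges a bit with $r$ copies $1$, $1/r$ or $1/r^2$, according to whether its message is numbered first, second or third. Averaging over the three cyclic numberings shows that $D/L$ is at least the mean of $\tilde D(r_i)$, up to $o(1)$. The values $\tilde D(r)=3,\frac74,\frac{13}{9}$ at $r=1,2,3$ lie on or above both of the lines $\frac{17-5r}{4}$ and $\frac{85-11r}{36}$. Since the mean of $r_i$ is at most $3\mu$, we obtain
\begin{align}
D^*(\mu)\geq\max\left\{\frac{17-15\mu}{4},\ \frac{85-33\mu}{36}\right\}.
\end{align}
\end{example}

\section{Proof of Theorem \ref{thm:bound}: Lower Bound for a Fixed Placement}
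\label{sec:LB}

For $k\in[0:K]$ and $i\in[1:M]$, define
\begin{align}
\label{eq:def-s}
s_k(i)\triangleq\sum_{n=1}^N I(X_i;V_n^{[\theta]}\,|\,\W_{[1:k]},\X_{[1:i-1]}).
\end{align}
By privacy, $s_k(i)$ does not depend on $\theta$, so we may evaluate it at any desired index. The first lemma is where the replication numbers enter.

\begin{lemma}
\label{lem:local}
For all $k\in[1:K]$ and $i\in[1:M]$,
\begin{align}
I(X_i;\V^{[k]}\,|\,\W_{[1:k]},\X_{[1:i-1]})\ \geq\ \frac{s_k(i)}{r_i}.
\end{align}
\end{lemma}

\begin{proof}
If $X_i$ is a bit of $\W_{[1:k]}$, both sides are zero, so suppose it is not. Take $\theta=k$ in \eqref{eq:def-s}. The bit $X_i$ is independent of the tuple formed by $Q_n^{[k]}$ and the other $M-1$ bits. If DB$_n$ does not store $X_i$, this tuple determines $(V_n^{[k]},\W_{[1:k]},\X_{[1:i-1]})$, so the $n$th term of \eqref{eq:def-s} is zero. Each of the remaining $r_i$ terms is at most the left side, since $V_n^{[k]}$ is part of $\V^{[k]}$.
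\end{proof}

The second lemma passes from $k-1$ to $k$ on every tail of the list of bits.

\begin{lemma}
\label{lem:tail}
For all $k\in[1:K]$ and $j\in[1:M]$,
\begin{align}
\label{eq:tail}
\sum_{i=j}^M s_{k-1}(i)\ \geq\ \sum_{i=j}^M\left(\mathbf{1}\{i\in\mathcal{I}_k\}+\frac{s_k(i)}{r_i}\right)-\delta.
\end{align}
\end{lemma}

\begin{proof}
Let $G=(\W_{[1:k-1]},\X_{[1:j-1]})$, and take $\theta=k$ in \eqref{eq:def-s}. Then
\begin{align}
\sum_{i=j}^M s_{k-1}(i)
&\overset{(a)}{=}\sum_{n=1}^N I(\X;V_n^{[k]}|G)
\overset{(b)}{=}\sum_{n=1}^N H(A_n^{[k]}|Q_n^{[k]},G)\label{eq:first-line}\\
&\overset{(c)}{\geq} H(\A^{[k]}|\Q^{[k]},G)
\overset{(d)}{=} I(\X;\V^{[k]}|G)\nonumber\\
&\overset{(e)}{=} I(W_k;\V^{[k]}|G)+\sum_{i=j}^M I(X_i;\V^{[k]}\,|\,\W_{[1:k]},\X_{[1:i-1]})\nonumber\\
&\overset{(f)}{\geq} H(W_k|G)-\delta+\sum_{i=j}^M\frac{s_k(i)}{r_i},\nonumber
\end{align}
where $(a)$ and $(e)$ are the chain rule; $(b)$ and $(d)$ hold because the queries are independent of $(\X,G)$, and each answer is determined by its query and $\X$; $(c)$ holds because entropy is subadditive and is not increased by conditioning; and $(f)$ uses correctness and Lemma~\ref{lem:local}. Finally, $H(W_k|G)$ is the number of bits of $W_k$ that are not in $G$, which is $\sum_{i=j}^M\mathbf{1}\{i\in\mathcal{I}_k\}$.
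\end{proof}

We now use the order of the bits. For $k\in[0:K]$, define
\begin{align}
T_k\triangleq\sum_{i=1}^M\frac{s_k(i)}{r_i^{k}}.
\end{align}
Fix $k\in[1:K]$, and let $c_0=0$ and $c_i=1/r_i^{k-1}$ for $i\in[1:M]$. By \eqref{eq:sorted}, we have $c_0\leq c_1\leq\cdots\leq c_M\leq1$. Multiply \eqref{eq:tail} by $c_j-c_{j-1}\geq0$ and sum over $j\in[1:M]$. On each side, the $i$th summand receives the total weight $\sum_{j=1}^i(c_j-c_{j-1})=c_i$, while $\delta$ receives the weight $c_M\leq1$. Therefore,
\begin{align}
\label{eq:step}
T_{k-1}\ \geq\ \sum_{i\in\mathcal{I}_k}\frac1{r_i^{k-1}}+T_k-\delta.
\end{align}
We have $T_K\geq0$. Also, \eqref{eq:first-line} with $k=j=1$, together with \eqref{eq:download}, gives $T_0\leq D$. Summing \eqref{eq:step} over $k\in[1:K]$ thus gives \eqref{eq:bound}, and Theorem~\ref{thm:bound} is proved.

\section{Proof of Theorem \ref{thm:capacity}: Converse for General $(N,K,\mu)$}
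\label{sec:converse}

The conditions of Section~\ref{sec:problem} are preserved when the messages are renumbered, so Theorem~\ref{thm:bound} holds for each of the $K$ cyclic numberings. Among these, every message takes every position exactly once. Averaging the $K$ bounds and dividing by $L$, we obtain
\begin{align}
\label{eq:jensen}
\frac{D+K\delta}{L}\ \geq\ \frac1M\sum_{i=1}^M\tilde D(r_i)
\ \overset{(a)}{\geq}\ \varphi\left(\frac1M\sum_{i=1}^M r_i\right)
\ \overset{(b)}{\geq}\ \varphi(\mu N),
\end{align}
where $(a)$ is Jensen's inequality, since $\tilde D(r_i)=\varphi(r_i)$ and $\varphi$ is convex; and $(b)$ follows from \eqref{eq:average}, since $\varphi$ is non-increasing. Letting $L\to\infty$ gives $D^*(\mu)\geq\varphi(\mu N)$.

\begin{remark}\normalfont
The first inequality in \eqref{eq:jensen} is, in different notation, the bound that \cite{AKT} reaches after evaluating its nested sums, and then uses as the objective of its linear program.
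\end{remark}

\section{Proof of Theorem \ref{thm:capacity}: Achievability for General $(N,K,\mu)$}
\label{sec:achiev}

As in \cite{AKT}, we split the problem at $\mu=t/N$ into replicated problems on $t$ databases, and obtain the other values of $\mu$ by memory sharing.

\subsection{Storage Placement for $\mu=t/N$}

We use the cyclic placement of \cite{WCJ}. Cut each message into $N$ equal pieces. For $m\in[1:N]$, store the $m$th piece of every message at the group of $t$ databases $m,m+1,\ldots,m+t-1$, with indices taken modulo $N$. Each database lies in $t$ groups, so it stores exactly $tKL/N=\mu KL$ bits.

\subsection{PIR Scheme for $\mu=t/N$}

If $t=1$, the user downloads everything, at cost $K=\tilde D(1)$. For $t\geq2$, the user retrieves each piece of $W_\theta$ from its group, with independent randomness for different groups. Within a group we use the code of \cite{TSC}, in $t^K$ shifted copies so that the answers have a fixed length.

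Label the databases of the group by $a\in\mathbb{Z}_t$. Let each piece have $(t-1)t^K$ bits. Denote the bits of the piece of $W_k$ by $w_k(u,b)$, where $u\in\mathbb{Z}_t^K$ and $b\in\mathbb{Z}_t\setminus\{0\}$, and set $w_k(u,0)=0$. The user draws $F$ uniformly from $\mathbb{Z}_t^K$ and sends $F+ae_\theta$ to database $a$, where $e_\theta$ is the $\theta$th unit vector. A database that receives $q$ returns the $t^K-1$ bits
\begin{align}
B(u,q)\triangleq\bigoplus_{k=1}^K w_k(u,\,q_k-u_k),\qquad u\in\mathbb{Z}_t^K\setminus\{q\}.
\end{align}
The same formula gives $B(q,q)=0$, so the user knows $B(u,q)$ for every $u$.

\begin{itemize}
\item \textbf{Privacy:} Whatever $\theta$ is, each database receives $t$ independent uniform vectors, one for each of its groups, and these are independent of the messages. Its answer is a function of these vectors and its storage, and this function does not depend on $\theta$.

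\item \textbf{Correctness:} For each $u$ and $a$, the user knows
\begin{align}
B(u,F+ae_\theta)=w_\theta(u,\,F_\theta+a-u_\theta)\oplus C_u,
\end{align}
where $C_u=\bigoplus_{k\neq\theta}w_k(u,F_k-u_k)$ does not depend on $a$. As $a$ runs through $\mathbb{Z}_t$, so does $b=F_\theta+a-u_\theta$. The value $b=0$ reveals $C_u$, and the other values then reveal all the bits $w_\theta(u,b)$.

\item \textbf{Download cost:} Each group sends $t(t^K-1)$ bits for $(t-1)t^K$ desired bits, so
\begin{align}
\frac DL=\frac{t(t^K-1)}{(t-1)t^K}=\tilde D(t).
\end{align}
\end{itemize}

\subsection{Memory Sharing for General $\mu$}

Let $\mu N=(1-\alpha)t+\alpha(t+1)$, where $t\in[1:N-1]$ and $\alpha\in(0,1)$ is rational. Choose $L$ so that $(1-\alpha)L$ and $\alpha L$ are multiples of the message lengths of the schemes for $t$ and $t+1$, respectively. Apply independent copies of the first scheme to $(1-\alpha)L$ bits of each message, and of the second scheme to the remaining bits. Each database stores exactly $\mu KL$ bits, and the cost is $(1-\alpha)\tilde D(t)+\alpha\tilde D(t+1)=\varphi(\mu N)$. For irrational $\mu$, use rational values increasing to $\mu$ and the continuity of $\varphi$. Hence $D^*(\mu)\leq\varphi(\mu N)$ for all $\mu\in[1/N,1]$, and Theorem~\ref{thm:capacity} is proved.

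\section{Conclusions}

We have given a short proof of the capacity of PIR from uncoded storage constrained databases. Once the message bits are sorted by replication number, the converse reduces to one entropy inequality for the tails of the list, a summation by parts, and Jensen's inequality. The argument depends on uncoded storage through Lemma~\ref{lem:local}. It neither uses nor reproves the intermediate bound \cite[Theorem~1]{AKT}, which also applies to coded storage. It would be interesting to find a quantity that plays the role of the replication number in that setting.

\end{document}
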